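\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\link}{\operatorname{Lk}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title{Eulerian wall complexes and reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

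\begin{abstract}
Scott proved that the growth series of a compact nonpositively curved
cube complex satisfy $G(t^{-1})=(-1)^nG(t)$ when the complex is Eulerian
of dimension $n$. We remove the cubical hypothesis and prove converses.
The formula holds for every cocompact Eulerian wall complex. This class
includes the duals of filling systems of totally geodesic hypersurfaces
in closed nonpositively curved manifolds, and so gives reciprocity for
closed hyperbolic manifolds of every dimension. For the complete growth
series, reciprocity is equivalent to the Eulerian condition. Under a
positivity hypothesis on links, one series in one variable already
detects that condition. We also extend Scott's noncommutative formula
from cubes to products of even polygons, and show that for cube
complexes it holds if and only if the complex is Eulerian.
\end{abstract}

\maketitle

\section{Introduction}

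When a group acts cocompactly on a graph, one can count the points of an
orbit by their distance from a base vertex. The resulting {\em growth
series} is often a rational function, and if the graph is the skeleton
of a manifold, it is often unchanged up to sign by $t\mapsto t^{-1}$.
This {\em reciprocity} was found by Serre \cite{Serre} for affine Coxeter
groups, by Floyd and Plotnick \cite{FP} for many Fuchsian groups, and by
Charney and Davis \cite{CD} for Coxeter groups with Eulerian nerve. Scott
\cite{Scott} proved it for free cocompact actions on Eulerian CAT($0$)
cube complexes, with one variable for each orbit of hyperplanes. He
deduced it from an identity for the noncommutative characteristic series
of normal cube paths. Okun and Scott \cite{OS} later inverted the matrix
of one-variable series explicitly, and thereby removed freeness from the
one-variable statement.

These theorems give sufficient conditions, and they depend on a
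reflection group or on the shape of the cells. Here we work with {\em
wall complexes}. Roughly, these are complexes with a system of walls in
which each cell has an antipodal map and each finite convex set has Euler
characteristic $1$ (Definition~\ref{def:wall}). Locally finite CAT($0$)
cube complexes and the Davis complexes of all finitely generated Coxeter
groups are examples. We say that $X$ is {\em Eulerian of parity $n$} if
\[\sum_{C'\supseteq C}(-1)^{\dim C'}=(-1)^n\qquad\text{for every cell $C$.}\]
This says that $\chi(\link(C))=1+(-1)^{n-\dim C-1}$. It is Scott's
condition without the requirement that all maximal cells have dimension
$n$.

Let $G$ act on $X$ with finitely many orbits on the vertex set $V$. Take
one variable for each orbit of walls, and let $\tau(x,y)$ be the product
of the variables of the walls separating $x$ from $y$. Put
\[\cG_{x,y}(\bt)=\sum_{y'\in Gy}\tau(x,y'),\qquad
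Z=(\tau(x,y))_{x,y\in V}.\]
Setting all variables equal gives the {\em ordinary} series
$\cG_{x,y}(t)$. For a free action, $Z$ carries the same information as
the {\em complete} growth series $\sum_{g\in G}\tau(x,gy)\,g$. We say that
{\em stars embed} if, for each vertex $x$, the vertices sharing a cell
with $x$ lie in distinct orbits.

\begin{Theorem}\label{thm:A}
Let $G$ act cocompactly on a wall complex $X$. The series
$\cG_{x,y}(\bt)$ are rational, and $Z$ has an inverse $K(\bt)$ whose
entries are rational functions, finitely many of them nonzero in each
row. Consider the following statements.
\begin{enumerate}
\item $X$ is Eulerian of parity $n$.
\item $K(\bt^{-1})=(-1)^nK(\bt)$.
\item $\cG_{x,y}(\bt^{-1})=(-1)^n\cG_{x,y}(\bt)$ for all $x,y$.
\item $\cG_{x,y}(t^{-1})=(-1)^n\cG_{x,y}(t)$ for all $x,y$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If stars embed,
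all four are equivalent.
\end{Theorem}

The implication $(1)\Rightarrow(3)$ contains the reciprocity formulas for
growth series in \cite{CD,OS,Scott}. It also has the following
consequence, which places no condition on how the hypersurfaces meet.

\begin{Corollary}\label{cor:B}
Let $M$ be a closed $n$-manifold of nonpositive sectional curvature. Let
$\Sigma_1,\ldots,\Sigma_k$ be distinct closed immersed totally geodesic
hypersurfaces whose preimages cut the universal cover into bounded
pieces, and let $x,y\in M$ lie on none of them. For a homotopy class
$\gamma$ of paths from $x$ to $y$, let $m_i(\gamma)$ be the least number
of times a representative crosses $\Sigma_i$. Then
$F(\bt)=\sum_\gamma\prod_it_i^{m_i(\gamma)}$ is rational, and
$F(\bt^{-1})=(-1)^nF(\bt)$.
\end{Corollary}

Closed hyperbolic manifolds with such hypersurfaces exist in every
dimension $n\geq2$.

The implication $(3)\Rightarrow(1)$ is false without further hypotheses,
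even for free actions on square complexes (\S\ref{ss:examples}). Under a
sign condition, however, much less than (4) suffices. Let $b(x,y)$ be
$(-1)^n\sum(-1)^{\dim C}$, summed over the cells $C$ whose nearest vertex
to $x$ is $y$. Call $X$ {\em positive of parity $n$} if it has at least
two vertices and
\[b(y,y)>b(x,y)\geq0\qquad\text{whenever $x\neq y$.}\]
Products of $n$ leafless trees are positive, as are the square complexes
of Corollary~\ref{cor:surface}.

\begin{Theorem}\label{thm:C}
Let $G$ act cocompactly, with finite vertex stabilizers, on a wall
complex $X$ that is positive of parity $n$. If
$\cG_{x,x}(t^{-1})=\pm\cG_{x,x}(t)$ for a single vertex $x$, then $X$ is
Eulerian of parity $n$.
\end{Theorem}

Finally, we consider the noncommutative series $\lambda_{x,y}$, which
record paths as words in diagonals of cells. We define them in
Section~\ref{s:char} for {\em prismatic} complexes. These have flag links,
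and their cells are products of intervals and even polygons. We write
$\bar\lambda$ for the reciprocal of $\lambda$, and $\lambda^*$ for the
result of reversing each diagonal.

\begin{Theorem}\label{thm:D}
Let $G$ act cocompactly on a prismatic wall complex $X$. If $X$ is
Eulerian of parity $n$, then for all $x,y$ the reciprocal
$\bar\lambda_{x,y}$ exists and
\[\bar\lambda_{x,y}=(-1)^n\lambda_{x,y}^*.\]
If $X$ is a CAT($0$) cube complex, the converse holds, even if the
formula is assumed only after the letters are made to commute.
\end{Theorem}

The main theorem of \cite{Scott} is the first assertion for cube
complexes and actions that are free on vertices. The formula cannot be
extended to all Eulerian Davis complexes, as was noted in \cite{Scott08};
see Remark~\ref{rem:C2}. We do not prove the converse for prismatic
complexes that are not cubical.

Our formula for $K$ descends from Steinberg's formula \cite{Steinberg},
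and for cube complexes it gives the inverse found in \cite{OS}. For
finite hyperplane arrangements, $Z$ is the Varchenko matrix. In that
setting, closely related alternating sums over faces occur in the Witt
identities of Aguiar and Mahajan \cite{AM} and in the face decomposition
of magnitude due to Koizumi and Liu \cite{KL}. Our axioms are modeled on
complexes of oriented matroids \cite{BCK}, whose Varchenko determinants
are computed in \cite{HKK}, and on Salvetti's metrical-hemisphere
complexes \cite{Salvetti}. Theorem~\ref{thm:C} is an analogue of Stanley's
criterion for a Cohen--Macaulay domain to be Gorenstein \cite{Stanley}.

Section~\ref{s:walls} introduces wall complexes, and
Section~\ref{s:growth} treats growth series and examples.
Theorems~\ref{thm:A} and~\ref{thm:C} and Corollary~\ref{cor:B} are proved
in Section~\ref{s:recip}, and Theorem~\ref{thm:D} in
Section~\ref{s:char}. Throughout, $[P]$ is $1$ if the statement $P$ holds
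and $0$ otherwise.

\section{Wall complexes}\label{s:walls}

\subsection{Walls and cells}
A {\em wall} on a set $V$ is a partition of $V$ into two nonempty {\em
halfspaces}. Fix a set $\cH$ of walls. Let $\cH(x,y)$ be the set of walls
separating $x$ from $y$, and let $\ell(x,y)$ be their number. Let $\cH(C)$
be the set of walls that {\em cross} a subset $C$, meaning that both
halfspaces meet $C$. An intersection of halfspaces (including $V$ itself)
is called {\em convex}, and $I(x,y)$ is the convex hull of $\{x,y\}$.

\begin{definition}\label{def:wall}
A {\em wall complex} consists of a set $V$ of vertices, a set $\cH$ of
walls, and a set of finite nonempty subsets of $V$ called {\em cells},
each with a dimension, such that the following hold.
\begin{itemize}
\item[(W0)] Single vertices are cells of dimension $0$, each vertex lies
in finitely many cells, and $0<\ell(x,y)<\infty$ for $x\neq y$.
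\item[(W1)] For each cell $C$ and vertex $x$, some vertex $q_C(x)\in C$
is separated from $x$ by every wall in $\cH(C)$.
\item[(W2)] For each finite nonempty convex set $U$, we have
$\sum_{C\subseteq U}(-1)^{\dim C}=1$.
\end{itemize}
\end{definition}

By (W0), the convex hull of a finite set is finite, and $q_C(x)$ is
unique. On $C$, the map $q_C$ is an involution, the {\em antipodal map}.
The vertex $p_C(x)=q_C(q_C(x))$ lies on the same side as $x$ of every wall
in $\cH(C)$. Hence
\begin{equation}\label{eq:gate}
\cH(x,v)=\cH(x,p_C(x))\sqcup\cH(p_C(x),v)\qquad(v\in C),
\end{equation}
so $p_C(x)$ and $q_C(x)$ are the vertices of $C$ nearest to and farthest
from $x$. We put
\[\mu(C)=\sum_{C'\supseteq C}(-1)^{\dim C'-\dim C}.\]
Thus $X$ is Eulerian of parity $n$ exactly when $\mu(C)=(-1)^{n-\dim C}$
for all $C$.

\begin{lemma}\label{lem:basic}
In a wall complex the following hold.
\begin{enumerate}
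\item If $v\in C$, then $C=I(v,q_C(v))$. In particular, cells are convex.
\item Every cell with $q_C(x)=y$ lies in $I(x,y)$, and
\[\sum_{C:\,q_C(x)=y}(-1)^{\dim C}=[x=y].\]
\item Balls for the metric $\ell$ are finite, and any two vertices are
joined by a sequence of steps of length $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A halfspace contains $v$ and $q_C(v)$ exactly when it contains $C$.
If $z$ lies in all such halfspaces, no wall separates $z$ from $p_C(z)$,
so $z\in C$.

(2) If $q_C(x)=y$, then $y\in C$ and $\cH(C)\subseteq\cH(x,y)$, so
$C\subseteq I(x,y)$. Let $J$ be the set of halfspaces containing $x$ but
not $y$. A cell $C\subseteq I(x,y)$ has $q_C(x)=y$ exactly when it lies in
no member of $J$. The intersection of $I(x,y)$ with any members of $J$ is
finite and convex, and contains $x$. By inclusion--exclusion and (W2),
the sum equals $\sum_{J'\subseteq J}(-1)^{|J'|}=[x=y]$.

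(3) For $y\neq x$, part (2) gives a cell $C\neq\{y\}$ with $q_C(x)=y$. So
$y$ shares a cell with a vertex closer to $x$, and balls are finite by
induction. If $I(x,y)=\{x,y\}$, this cell is $\{x,y\}$. Then (W1) shows
that all walls in $\cH(x,y)$ are the same partition, so $\ell(x,y)=1$.
Otherwise we split the pair at a third point of $I(x,y)$ and use
induction.
\end{proof}

\subsection{Cube complexes, Davis complexes and arrangements}\label{ss:families}
Let $X$ be a locally finite CAT($0$) cube complex with its hyperplanes,
or the Davis complex of a finitely generated Coxeter group with its
reflection walls. Identify each cell with its vertex set. Axioms (W0) and
(W1) are standard. So is the fact that the edges at $y$ whose walls
separate $y$ from $x$ span a cell, whose farthest vertex from $x$ is $y$
(see \cite{NR} and \cite[Chapter~4]{Davis}). The cells with $q_C(x)=y$
therefore correspond to the subsets of this set of edges, which is empty
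only if $y=x$. They lie in $I(x,y)$. Fixing $x\in U$ and grouping the
cells in $U$ by $q_C(x)$ proves (W2).

Now let $\widetilde M$ be a complete simply connected $n$-manifold of
nonpositive curvature. Consider a locally finite family of complete
totally geodesic hypersurfaces whose complementary components, the {\em
chambers}, are bounded. A {\em face} is a maximal nonempty set of points
with the same position (on it, or on a given side of it) relative to
every hypersurface. For a face $F$, let $C_F$ be the set of chambers whose
closure contains $F$, and put $\dim C_F=n-\dim F$.

\begin{proposition}\label{prop:arr}
The chambers, the hypersurfaces and the cells $C_F$ form a wall complex
that is Eulerian of parity $n$.
\end{proposition}

\begin{proof}
A geodesic not contained in one of the hypersurfaces meets it at most
once, and transversally. Hence the two sides of a hypersurface are
geodesically convex. The closure of a face $F$ is a compact convex set
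with nonempty interior in the intersection of the hypersurfaces
containing $F$, which is a complete totally geodesic submanifold. So
$\bar F$ is a closed ball, and the faces form a regular cell decomposition
of $\widetilde M$. Moreover $C_F\subseteq C_{F'}$ if and only if
$F'\subseteq\bar F$, and the walls crossing $C_F$ are those containing
$F$. Axiom (W0) follows from local finiteness.

Extend a geodesic from a point of the chamber $x$ to a point of $F$
slightly beyond $F$. It enters a chamber of $C_F$ separated from $x$ by
every wall containing $F$. This proves (W1). For a finite nonempty convex
set $U$, the union $P$ of the closed chambers in $U$ is a compact convex
body. We have $C_F\subseteq U$ exactly when $F$ lies in the interior of
$P$. So the sum in (W2) is $(-1)^n(\chi(P)-\chi(\partial P))=1$. Finally,
$\sum_{C'\supseteq C_F}(-1)^{\dim C'}=(-1)^n\chi(\bar F)=(-1)^n$.
\end{proof}

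\section{Growth series and examples}\label{s:growth}

\subsection{Invariant matrices}\label{ss:inv}
Let $G$ act on a wall complex, preserving walls, cells and dimensions.
We call the action {\em cocompact} if $V/G$ is finite. There are then
finitely many orbits of walls, by Lemma~\ref{lem:basic}(3).

Consider the $G$-invariant $V\times V$ matrices over $\bbQ[[\bt]]$ in
which each row has only finitely many entries of order less than any
given bound. They form a ring, which contains $Z$ by
Lemma~\ref{lem:basic}(3). Such a matrix $N$ acts on the $G$-invariant
functions on $V$ through the finite matrix
\[N^G_{x,y}=\sum_{y'\in Gy}N_{x,y'}\qquad(x,y\in V/G),\]
and $N\mapsto N^G$ is a ring homomorphism. The matrix of growth series is
$\cG=Z^G$. For a free action on a CAT($0$) cube complex, the vertices of
$Gy$ correspond to homotopy classes of paths from $x$ to $y$ in $X/G$, so
these are the series of \cite{Scott}.

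\subsection{Examples}\label{ss:examples}
On the torus $\mathbb R^2/\bbZ^2$, take the closed geodesics $x_1=0$,
$x_2=0$ and $x_1+x_2=1/2$. The dual complex is made of squares, but it has
vertices of degree $3$ and is not CAT($0$). The loops at a base point have
ordinary series
\[\sum_{(i,j)\in\bbZ^2}t^{|i|+|j|+|i+j|}=\frac{1+4t^2+t^4}{(1-t^2)^2},\]
which is reciprocal, as Corollary~\ref{cor:B} predicts.

For hyperbolic examples, let $M=\mathbb H^n/G$, where $G$ is a
torsion-free congruence subgroup of the group of the form
$x_1^2+\cdots+x_n^2-\sqrt2\,x_0^2$ over $\bbZ[\sqrt2]$. The hyperplanes
orthogonal to vectors defined over $\bbQ(\sqrt2)$ are dense among all
hyperplanes, and each projects to a closed immersed hypersurface (see
\cite{BHW}). Finitely many of them bound a compact polytope containing a
fundamental domain in its interior. Their images satisfy the hypothesis of
Corollary~\ref{cor:B}.

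The last example shows that the literal converse of Scott's theorem on
multivariate growth series is false. Let $Y$ be the one-vertex square
complex of the presentation
\[\langle a,b,c,d,e,f\mid aba^{-1}b^{-1},\ cdc^{-1}d^{-1},\ acef\rangle.\]
Its link has two components. One consists of two $4$-cycles joined by an
edge, with two pendant edges attached; the other is a single edge. So $Y$
is nonpositively curved. It is not Eulerian of either parity, since the
edge $e$ lies in exactly one square. The four hyperplanes are dual to
$\{a,e\}$, $\{b\}$, $\{c,f\}$ and $\{d\}$. Give them the variables
$t_1,\ldots,t_4$, and put $u_i=t_i/(1+t_i)$ and $w_i=1-2u_i$. Summing a row
of the formula for $K$ in Proposition~\ref{prop:inverse} below gives
\begin{align*}
1/\cG(\bt)&=1-4u_1-2u_2-4u_3-2u_4+4u_1u_2+4u_3u_4+4u_1u_3\\
&=w_1w_2+w_3w_4+w_1w_3-2.
\end{align*}
Inverting $t_i$ changes the sign of $w_i$, so $\cG(\bt^{-1})=\cG(\bt)$.
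Thus neither the hypothesis on stars in Theorem~\ref{thm:A} nor positivity
in Theorem~\ref{thm:C} can be omitted.

\section{Reciprocity for Eulerian wall complexes}\label{s:recip}

A bar over a rational function, or over a matrix of them, denotes the
substitution $\bt\mapsto\bt^{-1}$. All arguments in this section remain
valid when the variables are set equal to a single $t$.

\subsection{Properties of the growth matrix}
For a cell $C$, the submatrix $Z_C$ of $Z$ indexed by $C$ is the identity
at $\bt=0$. Its inverse therefore consists of rational functions regular
at $0$. Let $K_C$ be this inverse, extended by zero to $V\times V$. Let
$\tau_C$ be the product of the variables of the walls in $\cH(C)$, and let
$A_C$ be the permutation matrix of the antipodal map of $C$.

\begin{lemma}\label{lem:cell}
We have $\bar K_C=\tau_CA_CK_C$, so $\bar K_C$ is regular at $0$. Moreover,
\[(K_CZ)_{y,x}=[y=p_C(x)]\,\tau(x,y),\qquad
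(\bar K_CZ)_{y,x}=[y=q_C(x)]\,\tau(x,y).\]
\end{lemma}

\begin{proof}
For $v,w\in C$ we have $\tau(v,w)\,\tau(v,q_C(w))=\tau_C$. Thus
$\bar Z_C=\tau_C^{-1}Z_CA_C$, which gives the first assertion. By
(\ref{eq:gate}), column $x$ of $Z$ restricted to $C$ is $\tau(x,p_C(x))$
times column $p_C(x)$ of $Z_C$. This gives the formula for $K_CZ$. The
last formula follows, since $\tau(x,q_C(x))=\tau_C\,\tau(x,p_C(x))$.
\end{proof}

\begin{proposition}\label{prop:inverse}
The matrix $Z$ is invertible, with inverse
\[K=\sum_C(-1)^{\dim C}\,\bar K_C=\sum_C\mu(C)\,K_C.\]
Consequently,
\begin{equation}\label{eq:defect}
K-(-1)^n\bar K=\sum_C\bigl(\mu(C)-(-1)^{n-\dim C}\bigr)K_C.
\end{equation}
\end{proposition}

\begin{proof}
Define $K$ by the first sum. Lemmas~\ref{lem:cell}
and~\ref{lem:basic}(2) give $KZ=I$. Both matrices are symmetric, so
$ZK=I$. If $x$ and $y$ lie in a cell $C'$, all cells with $q_C(x)=y$ lie in
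$I(x,y)\subseteq C'$. The same computation therefore gives
\begin{equation}\label{eq:local}
K_{C'}=\sum_{C\subseteq C'}(-1)^{\dim C}\,\bar K_C.
\end{equation}
Apply the bar to (\ref{eq:local}) and substitute the result in the
definition of $K$. This yields $K=\sum\mu(C)K_C$. Since
$\bar K=\sum(-1)^{\dim C}K_C$, equation (\ref{eq:defect}) follows.
\end{proof}

\begin{lemma}\label{lem:indep}
If $\sum_Ca_CK_C=0$ with $a_C\in\bbQ$, then every $a_C$ is zero.
\end{lemma}

\begin{proof}
Otherwise, by (W0), there is a cell $C$ that is maximal subject to
$a_C\neq0$. Take $v\in C$ and put $v'=q_C(v)$. By
Lemma~\ref{lem:basic}(1), every cell containing $v$ and $v'$ contains $C$.
Hence the $(v,v')$-entry of the sum is $a_C(K_C)_{v,v'}$. For the same
reason, (\ref{eq:local}) gives
\[(K_C)_{v,v'}=\pm(\bar K_C)_{v,v'}=\pm\tau_C\,(K_C)_{v',v'}.\]
This is nonzero, because $(K_C)_{v',v'}$ has constant term $1$.
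\end{proof}

\subsection{Proof of reciprocity and its converse}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The matrix $K$ is $G$-invariant, and $K_{x,y}=0$ unless $x$ and $y$ share
a cell. So $K^G$ is a finite matrix of rational functions, and
$\cG=(K^G)^{-1}$ is rational. Equation (\ref{eq:defect}) and
Lemma~\ref{lem:indep} show that (1) and (2) are equivalent. Passing to
$K^G$ and inverting gives (3), which specializes to (4).

Suppose that (4) holds and stars embed. Inverting $\cG$ gives
$K^G(t^{-1})=(-1)^nK^G(t)$. Whenever $x$ and $y$ share a cell, we have
$K^G_{x,y}=K_{x,y}$. So (2) holds in one variable, and
Lemma~\ref{lem:indep} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The group $\pi_1(M)$ acts cocompactly on the complex of
Proposition~\ref{prop:arr}. It acts freely on chambers, since a chamber
stabilizer is finite and the group is torsion-free. Homotopy classes of
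paths from $x$ to $y$ therefore correspond to the chambers in one orbit.
A lifted path must cross every hypersurface separating its endpoints, and
a geodesic crosses each of these once and crosses no other. Thus $F$ is a
specialization of $\cG_{x,y}$, and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{corollary}
Suppose $G$ is residually finite and acts cocompactly on $X$ with finite
vertex stabilizers. Then $X$ is Eulerian of parity $n$ if and only if
statement (4) holds for every finite index subgroup of $G$.
\end{corollary}

\begin{proof}
Choose representatives for $V/G$. Only finitely many elements carry a
vertex in the star of a representative to a vertex of the same star. Stars
embed for any finite index normal subgroup that avoids the nontrivial
ones.
\end{proof}

\subsection{A converse from one series}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use one variable. Put $R=(-1)^n\bar KZ$. By Lemma~\ref{lem:cell},
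\[R_{y,z}=b(z,y)\,t^{\ell(z,y)}.\]
At $t=0$, the matrix $(-1)^n\bar K$ is diagonal with entries $b(y,y)>0$.
Hence $F=(-1)^n\cG(t^{-1})$, which is the inverse of $(-1)^n\bar K^G$, is
regular at $0$, and $F(0)$ is diagonal with entries $1/b(y,y)$. Comparing
constant terms shows that the hypothesis means $F_{x,x}=\cG_{x,x}$. Note
also that $FR^G=\cG$.

The sum $|G_y|\,\cG_{z,y}=\sum_{\gamma\in G}t^{\ell(z,\gamma y)}$ is
symmetric in $y$ and $z$. So $\cG$, and with it $F$, is self-adjoint for
the form $\langle f,f'\rangle=\sum_{y\in V/G}f_yf'_y/|G_y|$. Let $e$ be the
unit vector at $x$, and put $g=\cG e$ and $w=R^Ge-e$. Explicitly,
\[g_y=\sum_{z\in Gx}t^{\ell(z,y)},\qquad
w_y=\sum_{z\in Gx}\bigl(b(z,y)-[z=y]\bigr)t^{\ell(z,y)}.\]
We have $Fe=g-Fw$, and therefore
\begin{equation}\label{eq:quad}
0=\langle e,g-Fe\rangle=\langle e,Fw\rangle=\langle Fe,w\rangle
=\langle g,w\rangle-\langle Fw,w\rangle.
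\end{equation}

Suppose $w\neq0$, and let $r$ be its order in $t$. Let $c_y$ and $m_y$ be
the coefficients of $t^r$ in $w_y$ and $g_y$. Positivity gives
$0\leq b(z,y)-[z=y]<b(y,y)$. So all coefficients of $w$ are nonnegative,
and $c_y<b(y,y)m_y$ whenever $c_y>0$. The coefficient of $t^{2r}$ on the
right of (\ref{eq:quad}) is then at least
\[\sum_{y\in V/G}\frac{c_y}{|G_y|}\Bigl(m_y-\frac{c_y}{b(y,y)}\Bigr)>0,\]
a contradiction. Hence $w=0$, and $b(x,y)=[x=y]$ for all $y\in V$.

This property passes from $x$ to any vertex $x'$ separated from $x$ by a
single wall $H$. Divide $V$ into classes, each of size at most two, of
vertices that are separated by no wall other than $H$. For every cell $C$,
the vertices $p_C(x)$ and $p_C(x')$ lie in the same class. So $b(x,\cdot)$
and $b(x',\cdot)$ have the same sum over each class. This sum is $1$ on
$\{x,x'\}$ and $0$ on the other classes. Since $b\geq0$ and
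$b(x',x')\geq1$, we get $b(x',y)=[x'=y]$ for all $y$.

By Lemma~\ref{lem:basic}(3), it follows that $R=I$. Thus $(-1)^n\bar K=K$,
and $X$ is Eulerian by (\ref{eq:defect}) and Lemma~\ref{lem:indep}.
\end{proof}

The link condition in the next statement is the one that Brady and Meier
\cite{BM} use to obtain one-endedness.

\begin{corollary}\label{cor:surface}
Let $Y$ be a compact connected nonpositively curved square complex.
Suppose every vertex link is connected, and remains nonempty and connected
after deleting the vertices of any simplex. Let $x$ be a vertex. The
ordinary growth series $G_x(t)=\cG_{x,x}(t)$ of $\pi_1(Y,x)$ satisfies
$G_x(t^{-1})=\pm G_x(t)$ if and only if $Y$ is a closed surface.
\end{corollary}

\begin{proof}
Take $n=2$. In the universal cover, $b(z,y)$ is the first Betti number of
the graph obtained from $\link(y)$ by deleting the simplex of edges that
lead toward $z$. The graph $\link(y)$ has at least three vertices and no
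cut vertex, so each vertex lies on a cycle. Deleting a nonempty simplex
thus lowers the Betti number, and the cover is positive. It is Eulerian
exactly when every link is a circle. Apply Theorems~\ref{thm:A}
and~\ref{thm:C}.
\end{proof}

\section{Reciprocity for characteristic series}\label{s:char}

\subsection{Greedy paths and reciprocals}
We call a wall complex {\em prismatic} if its cells are the cells of a
polyhedral complex with the following properties.
\begin{itemize}
\item[(P1)] Each cell is a product of intervals and polygons with an even
number $\geq6$ of sides. The walls crossing it are those that bisect an
interval factor, or a pair of opposite sides of a polygon factor.
\item[(P2)] Vertex links are flag complexes.
\item[(P3)] For vertices $v$ and $o$, the set $\sigma_v(o)$ of edges at
$v$ whose walls separate $v$ from $o$ is a simplex of $\link(v)$.
\end{itemize}
Locally finite CAT($0$) cube complexes are prismatic. So is the Davis
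complex of a Coxeter group whose nerve is flag and whose irreducible finite
parabolic subgroups have rank at most $2$. This includes the reflection
group of any compact hyperbolic Coxeter polygon with at least four sides.

A {\em diagonal} $d$ consists of a vertex $v=\alpha(d)$ and a possibly
empty simplex $\sigma(d)$ of $\link(v)$. It spans a cell $C(d)$ and ends at
the vertex $\omega(d)$ antipodal to $v$. The reverse diagonal is $d^*$, and
$d$ is {\em trivial} if $\sigma(d)=\emptyset$. Put
\[R_d=\{o\in V:\sigma_v(o)=\sigma(d)\}.\]
For trivial $d$ this is $\{v\}$, by Lemma~\ref{lem:basic}(2). If $o\in R_d$,
then by (P1) all walls of $C(d)$ separate $v$ from $o$. The {\em greedy
path} from $v$ to $o\neq v$ follows the diagonal $d$ at $v$ with $o\in R_d$,
and continues in the same way from $\omega(d)$. For cube complexes this is
the normal cube path of \cite{NR}. For Davis complexes it is the greedy
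normal form of \cite{Scott08}.

Let $\cA$ be the set of $G$-orbits of nontrivial diagonals. We define
$\lambda_{x,y}$ to be the sum, over $o\in Gy$, of the word in $\cA$ spelled
by the greedy path from $x$ to $o$. Replacing each letter $a$ by $a^*$
gives $\lambda^*_{x,y}$.

We recall the definition of the reciprocal from \cite{Scott08,Scott}.
Suppose $\lambda=B(I-Q)^{-1}E$, where $B$ and $E$ are a row and a column
over $\bbQ$, and the entries of $Q$ are linear forms in the letters. Let
$\bar Q$ be obtained by inverting each letter. If $I-\bar Q$ is invertible
over noncommutative Laurent series, then $\bar\lambda=B(I-\bar Q)^{-1}E$.
This does not depend on the representation
\cite[Proposition~4.1]{Scott08}. When the letters commute, $\bar\lambda$
becomes the rational function $\lambda$ with all its variables inverted.

\begin{lemma}\label{lem:recip}
Let $Q=DN$, where $D$ is diagonal, each diagonal entry is a letter or $0$,
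and $N$ is an invertible matrix over $\bbQ$. Let $\Pi$ be the coordinate
projection onto the positions where the diagonal of $D$ is $0$. If
$\Pi N=\Pi$ and $\Pi E=E$, then $\bar\lambda$ exists and
\[\bar\lambda=BN^{-1}(I-DN^{-1})^{-1}E.\]
\end{lemma}

\begin{proof}
The matrix $D-\Pi$ is invertible, and
\[(D-\Pi)(I-\bar DN)=D-\Pi-(I-\Pi)N=-(I-DN^{-1})N.\]
Hence $(I-\bar Q)^{-1}=-N^{-1}(I-DN^{-1})^{-1}(D-\Pi)$. Now use
$(D-\Pi)E=-E$.
\end{proof}

\subsection{A duality on functions}
Let $\cF_v$ be the span of the functions $\phi\circ p_C:V\to\bbQ$, where $C$
is a cell containing $v$ and $\phi$ is a function on $C$. This space is
finite dimensional and contains the constants. The next operator exchanges
each cone $p_C^{-1}(w)$ with the opposite cone. It is suggested by the
Brianchon--Gram relation for polytopes.

\begin{lemma}\label{lem:theta}
There is a linear involution $\Theta$ of $\sum_v\cF_v$ such that
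$\Theta(\phi\circ p_C)=(-1)^n\phi\circ q_C$ for all $C$ and $\phi$. It
preserves each $\cF_v$.
\end{lemma}

\begin{proof}
Fix a vertex $z$ and a finite convex set $U\supseteq C$. We claim that
$f=\phi\circ p_C$ satisfies
\[\sum_{C'\subseteq U}(-1)^{\dim C'}f(p_{C'}(z))=\phi(q_C(z)).\]
By linearity, we may take $f$ to be the product of the indicator functions
of a set $J$ of halfspaces that contain $z$ and whose walls cross $C$. For
$h\in J$, we have $p_{C'}(z)\in h$ exactly when $C'\not\subseteq V-h$. The
set $U$ and all the sets $V-h$ contain $q_C(z)$. By inclusion--exclusion
and (W2), the left side is $[J=\emptyset]$, and so is the right side.

The left side depends only on $f$ and $U$, and one $U$ serves for any
finite set of cells. So $\Theta$ is well defined. The other assertions
follow from $q_C=q_C\circ p_C$ and $q_C\circ q_C=p_C$.
\end{proof}

In practice, if $f$ is a polynomial in the indicators of halfspaces whose
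walls all cross one cell, then $\Theta$ replaces each halfspace by its
complement and multiplies by $(-1)^n$.

For a diagonal $d$ starting at $v$, let $\cB_d=1_{R_d}\cF_v$.

\begin{proposition}\label{prop:dual}
Let $X$ be prismatic and Eulerian of parity $n$. Then
$\cB_d\subseteq\cF_{\alpha(d)}\cap\cF_{\omega(d)}$ and
$\Theta\cB_d=\cB_{d^*}$. If $d$ is trivial, $\Theta$ is the identity on
$\cB_d$.
\end{proposition}

\begin{proof}
Write $v=\alpha(d)$, $v'=\omega(d)$ and $\sigma=\sigma(d)$. For a vertex $w$
sharing a cell with $v$, put
\[g_w(o)=[\cH(v,w)\subseteq\cH(v,o)].\]
For each cell $C\ni v$, the $g_w$ with $w\in C$ form a basis for the
functions of $p_C$, by triangularity. Let $\rho$ be the simplex at $v$ of
the smallest cell containing $v$ and $w$. By minimality and (P1), we have
the following.
\begin{itemize}
\item[($*$)] Each $r\in\rho-\sigma_v(w)$ belongs to a polygon factor of this
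cell. The other edge $s$ of that polygon at $v$ lies in $\sigma_v(w)$, and
the wall of the edge following $s$ around the polygon lies in $\cH(v,w)$.
\end{itemize}

{\em Step 1: if $g_w(o)=1$, then $\rho\cup\sigma_v(o)$ is a simplex.} By
(P2), it suffices to show that each $e\in\sigma_v(o)$ is equal or adjacent
in $\link(v)$ to each $r\in\rho$. If $r\in\sigma_v(w)\subseteq\sigma_v(o)$,
this is (P3). Otherwise take $s$ as in ($*$). We may assume $e\neq s$. Then
$e$ and $s$ span a $2$-cell, all of whose walls separate $v$ from $o$. Let
$u$ be the other end of $s$. Let $e'$ and $r'$ be the edges following $s$ in
this $2$-cell and in the polygon of ($*$), respectively. Both lie in
$\sigma_u(o)$, and both are adjacent to $s$ in $\link(u)$. By (P3) and (P2),
the edges $s,e',r'$ span a cell. It contains both $2$-cells, and hence
contains $e$ and $r$.

{\em Step 2: a spanning set.} Suppose $1_{R_d}g_w\neq0$. By Step~1, $w$ and
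$C(d)$ lie in a common cell. Its vertices form a lattice under inclusion of
the sets $\cH(v,\cdot)$, as one sees in each factor. Replacing $w$ by its
join with $v'$ does not change $1_{R_d}g_w$, and then $\sigma_v(w)=\sigma$.
So $\cB_d$ is spanned by the functions $f=1_{R_d}g_w$ with
$\sigma_v(w)=\sigma$. For these, Step~1 gives
\[f(o)=g_w(o)\,[(\rho-\sigma)\cap\sigma_v(o)=\emptyset]
\sum_{\nu\supseteq\rho}(-1)^{|\nu-\rho|}\,[\nu-\rho\subseteq\sigma_v(o)],\]
where $\nu$ ranges over simplices of $\link(v)$. The term indexed by $\nu$
involves only walls crossing the cell spanned by $\nu$. That cell contains
$v$ and $v'$, so $f\in\cF_v\cap\cF_{v'}$.

{\em Step 3: the dual function.} Let $\kappa(o)$ be the set of elements of
$\sigma_v(o)-\rho$ that are adjacent to all of $\rho$. Then
$\rho\cup\kappa(o)$ is a simplex, by (P2) and (P3). Complementing halfspaces
turns the sum in Step~2 into
\begin{align*}
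\sum_{\nu\supseteq\rho}(-1)^{|\nu-\rho|}[\nu\cap\kappa(o)=\emptyset]
&=\sum_{\kappa'\subseteq\kappa(o)}(-1)^{|\kappa'|}
\sum_{\nu\supseteq\rho\cup\kappa'}(-1)^{|\nu|-|\rho|}\\
&=(-1)^{n-|\rho|}\,[\kappa(o)=\emptyset],
\end{align*}
where the last equality is the Eulerian condition. Hence
\[\Theta f(o)=(-1)^{|\rho|}\,[\cH(v,w)\cap\cH(v,o)=\emptyset]\,
[\rho-\sigma\subseteq\sigma_v(o)]\,[\kappa(o)=\emptyset].\]
For trivial $d$, we have $w=v$ and $\rho=\emptyset$, and this says
$\Theta f=f$.

{\em Step 4: the support.} Suppose $\Theta f(o)\neq0$. The walls of $C(d)$
lie in $\cH(v,w)$, so they do not separate $v$ from $o$. They therefore
separate $v'$ from $o$, and $\sigma(d^*)\subseteq\sigma_{v'}(o)$. Suppose
this inclusion is strict. Then $C(d)$ is a facet of a cell $C'$ all of whose
walls separate $v'$ from $o$, and
\[\cH(C')-\cH(C(d))\subseteq\cH(v,o).\]
In particular, the edge $r$ of $C'$ at $v$ that is not in $\sigma$ lies in
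$\sigma_v(o)$. It is adjacent to all of $\sigma$, and it is equal or
adjacent to every element of $\rho-\sigma\subseteq\sigma_v(o)$. Since
$\kappa(o)=\emptyset$, we get $r\in\rho-\sigma$. The polygon in ($*$) is then
a face of $C'$, and the wall described in ($*$) crosses $C'$ but not $C(d)$.
That wall lies in both $\cH(v,w)$ and $\cH(v,o)$, contradicting Step~3.

Thus $\Theta f\in\cF_{v'}$ is supported in $R_{d^*}$, so
$\Theta\cB_d\subseteq\cB_{d^*}$. Equality holds because $\Theta$ is an
involution.
\end{proof}

\subsection{Proof of reciprocity}
We prove the first assertion of Theorem~\ref{thm:D}. The sets $R_d$ with
$\alpha(d)=v$ partition $V$, so $\cF_v=\bigoplus_{\alpha(d)=v}\cB_d$ by
Proposition~\ref{prop:dual}. Let $\cE$ be the space of $G$-coinvariants of
the external direct sum $\bigoplus_v\cF_v$. It is finite dimensional, with
one summand for each orbit of diagonals. We regard its elements as row
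vectors, so that operators act on the right.

Three equivariant operators descend to $\cE$. The first is $\Theta$, acting
on each $\cF_v$. The second, $N$, sends $f\in\cB_d$ to the same function
regarded as an element of $\cF_{\omega(d)}$. The third, $T$, sends
$f\in\cB_d$ to $\Theta f\in\cB_{d^*}$. Then
\[\Theta^2=T^2=I,\qquad N=T\Theta.\]
Let $D$ act as the letter $a$ on the summand of $a\in\cA$, and as $0$ on the
summands of trivial diagonals. Let $B$ be the class of $1\in\cF_x$. Let $E$
be the functional sending $f\in\cF_v$ to $[v\in Gy]f(v)$.

A path $d_1,\ldots,d_k$ of nontrivial diagonals is greedy exactly when its
endpoint lies in every $R_{d_i}$. Hence $\lambda_{x,y}=B(I-DN)^{-1}E$. The
hypotheses of Lemma~\ref{lem:recip} hold. We also have $TD=D^*T$, $TE=E$ and
$B\Theta=(-1)^nB$. Therefore
\begin{align*}
\bar\lambda_{x,y}&=B\Theta T(I-D\Theta T)^{-1}E\\
&=B\Theta(I-D^*T\Theta)^{-1}TE=(-1)^n\lambda_{x,y}^*.
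\end{align*}

\begin{remark}\label{rem:C2}
Condition (P2) cannot simply be dropped. The Davis complex of the affine
group $\widetilde C_2$ is a tiling of the plane by squares and octagons. Name
the generators $a,b,c$ so that $a$ and $c$ commute. In a greedy word, the
letter $\{a,b\}$ could only be preceded by $\{c\}$. This is impossible, since
the wall of $a$ is the same at both ends of a $c$-edge. So $\{a,b\}$ occurs
only as a first letter. The commutative image of $\lambda$ is then a
nonconstant polynomial in this letter, and is not reciprocal.
\end{remark}

\subsection{The converse for cube complexes}
Let $X$ now be any locally finite CAT($0$) cube complex with a cocompact
$G$-action. Define a matrix $A$, indexed by the diagonals of $X$, by setting
$A_{d,d'}=1$ if $\alpha(d)=\alpha(d')$ and no vertex of $\sigma(d')$ spans a
simplex with $\sigma(d)$, and $A_{d,d'}=0$ otherwise. Up to signs, its blocks
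are the anti-incidence matrices of \cite{Scott08}. Let $P$ be the permutation
matrix of $d\mapsto d^*$. In a normal cube path, $d'$ may follow $d$ exactly
when $A_{d^*,d'}=1$ \cite{NR,Scott}.

We pass to $G$-invariant functions on diagonals, as in \S\ref{ss:inv},
without changing notation. Then
\[\lambda_{x,y}=B_x(I-DN)^{-1}E_y,\qquad N=PA.\]
Here $D$ is the diagonal matrix of letters, with $0$ at trivial diagonals.
The row $B_x$ sums over the diagonals starting at $x$, and $E_y$ is the
indicator of the trivial diagonals at $Gy$. As before, $\Pi N=\Pi$ and
$\Pi E_y=E_y$.

\begin{lemma}\label{lem:first}
If $N$ is invertible, then $\mu(C)\neq0$ for every cube $C$, and
\[\bar\lambda_{x,y}=\frac{[x\in Gy]}{\mu(x)}+
\sum_d\frac{(-1)^{\dim C(d)}\mu(C(d))}{\mu(x)\mu(y)}\,d^*+\cdots.\]
The sum is over nontrivial diagonals from $x$ to $Gy$, and the omitted words
have length at least $2$.
\end{lemma}

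\begin{proof}
Consider the block of $A$ at a vertex $v$, indexed by the simplices of
$\link(v)$. Put $\zeta_{\sigma,\nu}=[\sigma\subseteq\nu]$. Let $S$ and $M$ be
diagonal, with entries $(-1)^{|\sigma|}$ and $\mu(\sigma)$, where
$\mu(\sigma)$ is the value of $\mu$ on the cube spanned by $\sigma$. Then
$\zeta S\zeta=S$. By M\"obius inversion, $\sum_{\nu\supseteq\sigma}\mu(\nu)=1$
for every simplex $\sigma$. So $(\zeta M\zeta^{\mathsf T})_{\sigma,\rho}$ is
$1$ if $\sigma\cup\rho$ is a simplex and $0$ otherwise. Take the alternating
sum over the faces $\rho$ of a given simplex. Since the link is flag, this
gives
\[A=\zeta M\zeta^{\mathsf T}S\zeta.\]
The matrices induced by $\zeta$ and $\zeta^{\mathsf T}$ on invariant functions
are unitriangular. So $N$ is invertible exactly when $\mu$ never vanishes.

Let $e$ be the unit column at the empty simplex, let $\mathbf 1$ be the column
of ones, and let $m$ be the column $(\mu(\sigma))_\sigma$. Then $\zeta e=e$,
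$\zeta^{\mathsf T}e=\mathbf 1$ and $m=S\zeta S\mathbf 1$. The factorization
gives
\[\mathbf 1^{\mathsf T}SA=\mu(v)\mathbf 1^{\mathsf T},\qquad Am=\mu(v)e.\]
Hence $B_xA^{-1}=B_xS/\mu(x)$, and $A^{-1}E_y$ takes the value
$[\alpha(d)\in Gy]\,\mu(C(d))/\mu(y)$ at $d$. By Lemma~\ref{lem:recip},
\[\bar\lambda_{x,y}=B_xA^{-1}E_y+B_xA^{-1}PDA^{-1}E_y+\cdots,\]
and the formula follows.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:D}. Let $\Lambda_{x,y}$ be the
rational function obtained from $\lambda_{x,y}$ by substituting commuting
variables $s_a$ for the letters. The hypothesis is that
\[\iota(\Lambda_{x,y})=(-1)^n\Lambda_{x,y}\quad\text{for all $x,y$,}\qquad
\text{where }\iota(s_a)=s_{a^*}^{-1}.\]

We first show that $N$ is invertible. The polynomial $\Delta=\det(I-DN)$ has
constant term $1$ and degree at most $1$ in each variable. Since $\Pi N=\Pi$,
its coefficient of $\prod_as_a$ is $\pm\det N$. Let $\Delta_0$ be the least
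common denominator of the $\Lambda_{x,y}$. It divides $\Delta$, and we
normalize it to have constant term $1$.

Every $s_a$ occurs in $\Delta_0$. Otherwise each $\Lambda_{x,y}$ would be a
polynomial in $s_a$, and hence, by the hypothesis, a polynomial in
$s_{a^*}^{-1}$. Being regular at $0$, it would be independent of $s_{a^*}$. But
$a^*$ is a word in some $\lambda_{x,y}$. Comparing degrees, we conclude that
$\Delta=\Delta_0$.

In the ring of Laurent polynomials, $\Delta$ generates the ideal of elements
that clear the denominators of all the $\Lambda_{x,y}$. This ideal is
$\iota$-invariant, so $\iota(\Delta)$ is a unit times $\Delta$. Both $\Delta$
and $(\prod_as_a)\,\iota(\Delta)$ are polynomials divisible by no variable.
They therefore differ by a nonzero scalar. The constant term of the second is
$\pm\det N$, so $\det N\neq0$.

Lemma~\ref{lem:first} now applies, and we compare it with
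\[(-1)^n\lambda^*_{x,y}=(-1)^n\Bigl([x\in Gy]+\sum_dd^*+\cdots\Bigr).\]
Making the letters commute does not affect constant or linear terms. The
constant terms give $\mu(x)=(-1)^n$ for every vertex. The linear terms then
give $\mu(C)=(-1)^{n-\dim C}$ for every other cube. Thus $X$ is Eulerian of
parity $n$. \qed

\begin{thebibliography}{99}

\bibitem{AM} M.~Aguiar and S.~Mahajan, \emph{Topics in hyperplane
arrangements}, Math. Surveys Monogr. 226, Amer. Math. Soc., 2017.

\bibitem{BCK} H.-J. Bandelt, V.~Chepoi, and K.~Knauer, \emph{COMs: complexes
of oriented matroids}, J. Combin. Theory Ser. A \textbf{156} (2018), 195--237.

\bibitem{BHW} N.~Bergeron, F.~Haglund, and D.~T. Wise, \emph{Hyperplane
sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. \textbf{83}
(2011), 431--448.

\bibitem{BM} N.~Brady and J.~Meier, \emph{Connectivity at infinity for right
angled Artin groups}, Trans. Amer. Math. Soc. \textbf{353} (2001), 117--132.

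\bibitem{CD} R.~Charney and M.~W. Davis, \emph{Reciprocity of growth functions
of Coxeter groups}, Geom. Dedicata \textbf{39} (1991), 373--378.

\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter
groups}, Princeton Univ. Press, 2008.

\bibitem{FP} W.~J. Floyd and S.~P. Plotnick, \emph{Symmetries of planar growth
functions}, Invent. Math. \textbf{93} (1988), 501--543.

\bibitem{HKK} W.~Hochst\"attler, S.~Keip, and K.~Knauer, \emph{The signed
Varchenko determinant for complexes of oriented matroids}, arXiv:2211.13986.

\bibitem{KL} J.~Koizumi and Y.~Liu, \emph{Magnitude homology of real
hyperplane arrangements}, arXiv:2604.03718.

\bibitem{NR} G.~A. Niblo and L.~D. Reeves, \emph{The geometry of cube
complexes and the complexity of their fundamental groups}, Topology
\textbf{37} (1998), 621--633.

\bibitem{OS} B.~Okun and R.~Scott, \emph{Growth series of CAT(0) cubical
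complexes}, arXiv:1812.07755.

\bibitem{Salvetti} M.~Salvetti, \emph{On the homotopy theory of complexes
associated to metrical-hemisphere complexes}, Discrete Math. \textbf{113}
(1993), 155--177.

\bibitem{Scott08} R.~Scott, \emph{Rationality and reciprocity for the greedy
normal form of a Coxeter group}, arXiv:0809.2251.

\bibitem{Scott} R.~Scott, \emph{Eulerian cube complexes and reciprocity},
arXiv:1309.7018.

\bibitem{Serre} J.-P. Serre, \emph{Cohomologie des groupes discrets},
Prospects in mathematics, Ann. of Math. Studies 70, Princeton Univ. Press,
1971, pp.~77--169.

\bibitem{Stanley} R.~P. Stanley, \emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}

\end{document}
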